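\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\cal N}}
\newcommand{\B}{{\cal B}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Translation-Invariant Spin Glasses with Almost the Maximal Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearest-neighbor Ising spin glasses with uncountably many incongruent pure states at low temperature are constructed in every dimension $d\ge3$. The couplings are bounded and correlated, with a distribution that is mixing and invariant under lattice symmetries and gauge transformations. Random boundary conditions are proved to produce $\exp(\ell^{d-1-o(1)})$ states that can be told apart in a region of size $\ell$. No nearest-neighbor model has a larger exponent. With only two coupling strengths the exponent is at least $(d-1)^2/d$, which is $4/3$ in three dimensions.
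\end{abstract}

\maketitle

How many equilibrium states can a finite-dimensional spin glass have? The usual setting is the Hamiltonian ${\cal H}=-\sum_{\langle x,y\rangle}J_{xy}S_xS_y$ on $\mathbb{Z}^d$, with $S_x=\pm1$ and random nearest-neighbor couplings. For the independent, symmetric couplings of the Edwards-Anderson (EA) model \cite{EA}, the droplet picture predicts one pair of states \cite{droplet} and replica symmetry breaking predicts infinitely many \cite{Parisi}. Local overlaps are now known to take their mean-field form as $d\to\infty$, but this leaves the number of states at fixed $d$ open \cite{ALMP}. There are multiple ground-state pairs in high dimensions in the highly disordered model, whose couplings depend on system size \cite{NShd}, and many-state order has been proved on expander graphs \cite{Placke}.

White and Fisher \cite{WF} proposed a real-space mechanism for correlated couplings. In their {\it montage phase}, infinitely many infinite clusters are each ordered but can orient independently. For clusters of dimension $d_c$ they expect the number of states distinguishable on scale $\ell$ to obey $\log\N(\ell)\sim\ell^\sigma$ with $\sigma=d-d_c$. For nearest-neighbor couplings with independent signs between clusters, their stability criterion requires $d_c-1>d_c/2$. Hence $\sigma<d-2$, far below the surface bound $\sigma\le d-1$. Their nearest-neighbor examples, which rest on scaling arguments, are periodic arrays of slabs and hierarchical fractals. They asked whether suitable clusters can be statistically translation invariant, and how short-ranged the interactions could then be.

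Here we prove that nearest-neighbor interactions suffice for all $d\ge3$, and that $\sigma$ can equal $d-1$. The gain comes from using clusters that are not alike: a new {\it generation} of long thin clusters appears at each length scale. Each cluster is a tree whose branches widen toward infinity. This idea is due to H\"aggstr\"om and Mester, and Mester sliced such trees to obtain an invariant percolation with infinitely many clusters that survive dilution \cite{Mester}. Those clusters do not interact. To control the interactions we adapt the Peierls argument of Ding and Zhuang \cite{DZ} and the coarse graining of Refs.~\cite{FFS}.

We count only states that arise from boundary conditions chosen without knowledge of the couplings. Let $\B_L=[-L,L]^d$, choose $z$ uniformly in $\B_L$, and fix the spins outside $\B_L+z$ to independent fair signs. Let $\rho^L_J$ be the Gibbs distribution averaged over $z$ and these signs. By weak compactness, there are sequences of $L$ along which $\E[f(J)\rho_J^L(g)]$ converges for all bounded $f$ and all local observables $g$. Any limit $\rho_J$ is a translation-covariant Gibbs state, the average of an equilibrium metastate \cite{meta}. Its decomposition into pure states \cite{Georgii} is a probability measure $\kappa_J$. Our results hold for every such limit.

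Call two states {\it distinguishable} in $\B_\ell$ if their magnetizations differ by at least $1$ at some site of $\B_\ell$. Let $\N(\ell)$ be the largest number such that every set of pure states of $\kappa_J$-weight at least $1/2$ contains that many mutually distinguishable states. Every nearest-neighbor model at $T>0$ has $\log\N(\ell)\le C\ell^{d-1}\log\ell$ \cite{upper}. Say that two states differ in a region if it contains sites $x,y$ for which their values of $\langle S_xS_y\rangle$ differ by at least $1$. We call them {\it incongruent} \cite{FHinc} if the lower density of sites $z$ for which they differ in $\B_R+z$ tends to one as $R\to\infty$.

Our result is the following. {\it For each $d\ge3$ there are $\epsilon,T_0>0$ and, for each $a\in[0,1/2]$, a distribution of nearest-neighbor couplings with $0<|J_{xy}|\le1$ and these properties. The couplings are a translation-covariant function of independent, identically distributed variables, and hence are mixing. Their distribution is invariant under all lattice symmetries and gauge transformations. For each $0<T\le T_0$ and almost every $J$, two states drawn independently from $\kappa_J$ are almost surely incongruent, and for all large $\ell$
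\begin{equation}
\begin{split}
\log\N(\ell)&\ge\ell^{\sigma}e^{-C\sqrt{\log\ell}},\\
\sigma&=(d-1)(d-1+2a)/d .
\end{split}
\label{main}
\end{equation}
For $a=0$ the couplings take only the values $\pm1$ and $\pm\epsilon$.}

In particular $\kappa_J$ has no atoms, so there are uncountably many pure states. The choice $a=1/2$ gives the optimal exponent $d-1$, and $a=0$ gives $d-2+1/d$. Throughout, $C$ denotes constants that depend only on $d$, and distances are in the maximum norm unless stated otherwise.

An Imry-Ma estimate \cite{ImryMa} shows where the exponent comes from. Cutting a ferromagnetic rod of length $L$ and width $w$ costs an energy $w^{d-1}$. Random couplings of strength $L^{-a}$ on its surface contribute about $L^{-a}(Lw^{d-2})^{1/2}$. The rod should therefore be rigid if $w^d\gg L^{1-2a}$, and then nearly $(L/w)^{d-1}\sim L^\sigma$ rods fit through a box of side $L$. To turn this into a proof, we first give conditions under which a cluster is ordered, whatever the rest of the system does. We then construct clusters that satisfy them, and finally determine their orientations.

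A {\it cluster} will be an infinite tree of disjoint lattice boxes, called {\it beads}. The sides of a bead differ by at most a factor of two. Each bead has at most $2d$ children and one parent, with which it shares part of a face. Any two beads have a common ancestor. Write $D_v$ for the union of the bead $v$ and its descendants. Bonds inside a bead, or between a bead and its parent, are {\it strong} and have $J=1$. All other bonds are {\it weak} and have independent fair signs. Different clusters are disjoint.

Each cluster has a generation $b\ge b_0$, and the weak bonds touching it have magnitude at most $\epsilon_b\le\epsilon$. Each of its beads has a {\it level} $k\ge b$, and the parent has level $k$ or $k+1$. Put $L_k=2^{k^2}$. We require numbers $\lambda_k\le L_k^d$, with $\lambda_b\ge32^b$ and $\lambda_{k+1}\ge32\lambda_k$, such that for every bead $v$ of level $k$:
\begin{itemize}
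\item[(i)] at least $\lambda_k$ bonds join $v$ to its parent;
\item[(ii)] at most $8^{-k}\lambda_k^2/\epsilon_b^2$ weak bonds touch $D_v$;
\item[(iii)] $D_v$ fits in a cube of side $2L_k$;
\item[(iv)] for each $j>k$, $v$ has at least $2^j$ ancestors of level $j$.
\end{itemize}
We take $b_0$ large and $T_0$ small, depending only on $d$. Until we come to the construction, the geometry is fixed and we consider one cluster.

The first step is a coarse description of sets of sites. Suppose $U$ fills at most half of a bead with shortest side $h$, and $m$ bonds separate it from the rest of the bead. The isoperimetric inequality in a box gives $|U|\le Cm^{d/(d-1)}$, and hence $|U|\le Chm$. A line that starts in $U$ on a face and crosses the bead either stays in $U$ or contains one of the $m$ bonds. Therefore
\begin{equation}
\#\{\text{sites of $U$ on the bead's surface}\}\le C_0m ,
\label{trace}
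\end{equation}
with $C_0\ge1$ depending only on $d$.

For a finite subset $A$ of the cluster, let $\partial A$ be the set of strong bonds with exactly one end in $A$, and let $n=|\partial A|$. Let $\bar A$ be the union of the beads of which $A$ fills more than half. Call $v$ a {\it cut} if exactly one of $v$ and its parent lies in $\bar A$. Then $\bar A$ is the sum modulo two of the sets $D_v$ over the cuts. By Eq.~(\ref{trace}), at most $C_0n$ sites of the symmetric difference $A\triangle\bar A$ lie on surfaces of beads. Every bond joining a cut to its parent belongs to $\partial A$ or ends at one of these sites. So with $C_1=1+2dC_0$, at most $C_1n$ weak bonds touch $A\triangle\bar A$, and by (i)
\begin{equation}
\sum_{\text{cuts }v}\lambda_{k(v)}\le C_1n ,
\label{cuts}
\end{equation}
where $k(v)$ is the level of $v$. We set $\epsilon=1/(4C_1)$.

Next we bound the effect of the weak bonds. Let $Z(J)$ be the partition function of the whole system in a finite box with any fixed boundary spins. Let $J^A$ be obtained from $J$ by reversing the weak bonds with exactly one end in $A$, and put
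\begin{equation}
X(A)=T\log[Z(J^A)/Z(J)] .
\end{equation}
Suppose $W$ weak bonds have exactly one end in $A\triangle A'$. Reversing all of them changes the sign of $X(A)-X(A')$, so this difference has mean zero given the other couplings. Reversing one of them changes it by at most $4\epsilon_b$. The bounded-differences inequality \cite{McD} gives
\begin{equation}
\Pr\big(|X(A)-X(A')|>t\big)\le2e^{-t^2/(8\epsilon_b^2W)} .
\label{conc}
\end{equation}
Also $|X(A)-X(A')|\le2\epsilon W$ always, so $|X(A)-X(\bar A)|\le n/2$.

Call two bonds adjacent if they lie on a common plaquette. Fix a strong bond $e$. Let $\A_n$ be the family of finite sets $A$ for which $\partial A$ is connected, contains $e$, and has $n$ bonds. Since $\partial A$ determines $A$, we have $|\A_n|\le C^n$. We claim that for each $K\ge b$, except with probability $\exp(-3^K)$,
\begin{equation}
X(A)\le n\quad\text{for all } n\ge\lambda_K/C_1,\ A\in\A_n .
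\label{good}
\end{equation}

To see this, let $A_k$ be the sum modulo two of $D_v$ over the cuts of level at least $k$, so that $A_b=\bar A$. By Eq.~(\ref{cuts}) there are at most $m=C_1n/\lambda_k$ such cuts. If $m<1$, then $A_k$ is empty. If $m\ge1$, we count the possibilities as follows. For each of these cuts $v$, mark a bond of $\partial A$ in the union of $v$ and its parent. One exists because this union meets both $A$ and its complement, and it determines $v$ up to $C$ choices. A walk of at most $2n$ steps from $e$ visits all of $\partial A$. If there are $j\le m$ marks, the displacements between successive ones thus have total length at most $Cn$, and can be chosen in at most $(Cn/j)^{dj}\le(C\lambda_k)^{dm}$ ways. Hence the pair $(A_k,A_{k+1})$ takes at most $\exp(Ck^2m)$ values as $A$ ranges over $\A_n$.

For each pair, (ii) gives $\epsilon_b^2W\le m8^{-k}\lambda_k^2$. By Eq.~(\ref{conc}), the probability that some pair has $|X(A_k)-X(A_{k+1})|>n/k^2$ is at most
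\begin{equation}
2\exp\Big(Ck^2m-\frac{8^km}{8C_1^2k^4}\Big)\le\exp(-4^km) .
\end{equation}
Sum this over the $n\ge\lambda_K/C_1$ for which $m\ge1$. When $k<K$ these have $m\ge\lambda_K/\lambda_k\ge4^{K-k}$. For every $k$ the geometric series is therefore at most $(1+\lambda_k)\exp(-4^{\max(k,K)})$, and the sum over $k$ is at most $\exp(-3^K)$. Outside this event, $X(\bar A)\le\sum_{k\ge b}n/k^2\le n/2$. This proves Eq.~(\ref{good}).

Call a strong bond {\it broken} if its two spins differ. Suppose $A$ lies in the box and at least nine tenths of $\partial A$ is broken. Flipping the spins in $A$ while replacing $J$ by $J^A$ leaves the energy of every weak bond unchanged, and lowers that of the strong bonds by at least $1.6n$. The Gibbs probability of this event is thus at most
\begin{equation}
e^{-1.6n/T}Z(J^A)/Z(J)=e^{[X(A)-1.6n]/T} .
\label{peierls}
\end{equation}
A {\it contour} is a connected component of the broken bonds of the cluster. We now deduce that in $\rho_J$, averaged over the weak signs, the contour $\gamma(e)$ through $e$ satisfies
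\begin{equation}
\Pr\big(|\gamma(e)|\ge\lambda_K/C_1\big)\le2\exp(-3^K),\quad K\ge b .
\label{tail}
\end{equation}
The difficulty is that a contour may run out to the boundary of the box, so that it must be truncated.

Suppose $|\gamma(e)|\ge\lambda_K/C_1$, an event that depends on finitely many spins. For a bead $u$ with $e$ inside $D_u$, let $\gamma_u$ be the component of $e$ among the broken bonds inside $D_u$. Fix $j$ so large that these finitely many spins lie in a branch $D_v$ of level below $j$, and let $u$ range over the level-$j$ ancestors of $v$. Then $|\gamma_u|\ge\lambda_K/C_1$. As $L\to\infty$, the box contains all these $D_u$ with probability tending to one.

By (iv) there are at least $2^j$ such $u$. The sets $\gamma_u$ increase along them, and $|\gamma_u|\le d(2L_j)^d$ by (iii). For large $j$ they cannot grow by a fixed factor at every step. So for some $u$, with predecessor $u'$, we have $|\gamma_u|-|\gamma_{u'}|\le|\gamma_u|/(10C_0)$. This also bounds the number of bonds of $\gamma_u$ inside the bead $u$.

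Because $D_u$ is a tree of boxes glued along rectangles, each loop of strong bonds in it is a sum modulo two of plaquettes of strong bonds. The set $\gamma_u$ contains all or none of the broken bonds of such a plaquette, and so an even number. It is therefore the boundary within $D_u$ of a set $A$, which we choose to fill at most half of $u$. The rest of $\partial A$ joins $u$ to its parent, and by Eq.~(\ref{trace}) has at most $|\gamma_u|/10$ bonds. If these are all the bonds between $u$ and its parent, replace $A$ by $D_u\setminus A$, whose boundary is exactly $\gamma_u$. Otherwise, moving across the shared rectangle toward a site outside $A$ connects each of them to $\gamma_u$.

In either case $A\in\A_n$ for some $n\ge\lambda_K/C_1$, and at least nine tenths of $\partial A$ is broken. By Eqs.~(\ref{good}) and (\ref{peierls}), the probability that such an $A$ exists is at most $\exp(-3^K)+\sum_{n\ge\lambda_K/C_1}C^ne^{-0.6n/T}$. Letting $L\to\infty$ gives Eq.~(\ref{tail}).

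All contours are thus finite. By the same plaquette argument each is $\partial A$ for some $A$. Since the complement of any $D_u$ in the cluster is connected, exactly one choice of $A$ is finite. We say that the contour {\it encloses} its sites. Suppose a contour with $n<\lambda_{k+1}/C_1$ bonds encloses $x$. If $x\notin\bar A$, the isoperimetric inequality in the bead of $x$ puts a bond of the contour within distance $Cn^2$ of $x$. If $x\in\bar A$, then $x\in D_v$ for a cut $v$, whose level is at most $k$ by Eq.~(\ref{cuts}). By (iii) there is then such a bond within distance $2L_{k+1}$. Summing Eq.~(\ref{tail}) over these bonds, the probability that $x$ is enclosed by a contour with at least $\lambda_K/C_1$ bonds is at most
\begin{equation}
\sum_{k\ge K}L_{k+1}^{C}\exp(-3^k)\le\exp(-2^K) .
\label{enclose}
\end{equation}

The number $\nu_x$ of contours enclosing $x$ is therefore finite. Define the {\it orientation} of the cluster by $\eta=(-1)^{\nu_x}S_x$. It does not depend on $x$, because both factors change sign exactly across broken bonds. Changing finitely many spins alters finitely many contours and leaves $\eta$, evaluated at a distant site, unchanged. So $\eta$ is a tail variable and takes a definite value in almost every pure state $\alpha$.

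A contour with $n<\lambda_b/C_1$ has no cuts, so $\bar A$ is empty. Flipping $A$ then lowers the energy by at least $2n-n/2$ with no change of couplings. In {\it every} Gibbs state, such contours thus enclose $x$ with probability at most $\sum_nC^ne^{-3n/(2T)}\le1/100$. Equation (\ref{enclose}) with $K=b$ and Markov's inequality now give
\begin{equation}
\Pr\big[\alpha(S_x\ne\eta)>1/50\big]\le100\exp(-2^b)
\label{order}
\end{equation}
for $\alpha$ drawn from $\kappa_J$. Conditions (i)--(iv) therefore guarantee order.

Can enough such clusters be packed into the lattice in a translation-invariant way? Regard sites as unit cubes, and put $P_k=2^{-k}L_{k-1}$. Then $P_{k+1}=4^{k-1}P_k$ and $L_k\le8^kP_k$. Independently for each $k\ge b_0$, make each site a seed with probability $p_k$. Give each seed an independent, uniformly shifted, periodic array of cubes of side $L_k$ with gaps $30P_{k+1}$. Keep a cube if all sites within $30P_{k+1}$ of it are strictly closer, in Euclidean distance, to its seed than to any other. Kept cubes of level $k$ are then at least $30P_{k+1}$ apart.

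Choose $p_k$ so small that, with probability at least $1-2^{-k}$, a single seed is strictly closest to all of $\B_{2L_k}$. The origin then lies at depth at least $2L_{k-1}$ in a kept level-$k$ cube with probability at least $1-C2^{-k}$. Call a kept level-$k$ cube a {\it module} if it lies at depth at least $30P_{k+1}$ in a kept level-$(k+1)$ cube, which lies likewise in one of the next level, and so on forever. Summing over the higher levels gives
\begin{equation}
\Pr(0\text{ lies in no level-$k$ module})\le C2^{-k} .
\label{cover}
\end{equation}
By the Borel-Cantelli lemma, the modules containing the origin exhaust the lattice. Hence any two modules lie in a common one.

Give each module an independent, uniformly random ordering and orientation of its axes. All the choices below are made by fixed rules in these frames, so the geometry is statistically invariant under every lattice symmetry. Divide each level-$k$ module into cubic {\it cells} of side $P_k$. The {\it zone} of a level-$(k-1)$ module inside it is the smallest box of cells containing all sites within $10P_k$ of that smaller module. Cells outside the zones are {\it free}. Zones are separated from each other and from the boundary by several layers of cells, so the free cells are connected. Choose a spanning tree of them, rooted at a corner cell. One outer face of that cell is the {\it port} of the module.

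Every free cell carries a scaled copy of one pattern, which we describe in $[-1/2,1/2]^d$. Divide the set
\begin{equation}
I_b=\{t:\ 2^{-b-1}\le|t|<2^{-b}\}
\end{equation}
into $q_b$ equal intervals $I_{b,1},\dots,I_{b,q_b}$. Divide each interval into $Q$ equal slots, numbered $0$ to $Q-1$, where $Q$ is the least power of two with $Q\ge d+2$. To each $r\in\{1,\dots,q_b\}^d$ with $\sum_ir_i\equiv0\pmod{q_b}$ we assign a {\it cross} of generation $b$. It consists of the central cube $\prod_iI_{b,r_i}$ and $2d$ rods running from it to the faces of the cell. On the two rods in direction $i$, each other coordinate $x_j$ ranges over slot $i$ of $I_{b,r_j}$.

There are $M_b=q_b^{d-1}$ crosses of generation $b$, and all crosses are disjoint. Indeed, any $d-1$ of the intervals of a cross determine it, so neither its rods nor its central cube meet another central cube, and parallel rods do not meet. Rods in directions $i\ne i'$ occupy different slots in any third coordinate. This uses $d\ge3$.

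A slot has width $\delta_b=2^{-b}/(Qq_b)$, so the rods of generation $b$ in a level-$k$ cell have width $w_k=\delta_bP_k$. We fix $q_b$ by taking $w_b$ to be the least power of two with
\begin{equation}
w_b\ge32^bP_b^{(1-2a)/d},\quad\text{and set}\quad\epsilon_b=\epsilon P_b^{-a} .
\label{widths}
\end{equation}
Then $q_b$ is a large power of two, all coordinates are integers, and
\begin{equation}
M_b=\Big(\frac{2^{-b}P_b}{Qw_b}\Big)^{d-1}\ge2^{-Cb}L_b^\sigma .
\label{count}
\end{equation}

In each free cell of a level-$k$ module, place all crosses of generations $b_0\le b\le k$. Cut the rods into cubes of side $w_k$. These and the central cubes are beads of level $k$. Join corresponding crosses along the edges of the spanning tree. This gives $M_b$ finite trees of each generation $b\le k$, all rooted at the port.

It remains to join these trees to those of the enclosing module. Project the center of the port along the outward normal onto the boundary of the zone, a distance between $10P_{k+1}$ and $11P_{k+1}$. Take a face of a free cell that contains the projected point. On this face, as on the port, each product of $d-1$ intervals of $I_b$ contains exactly one rod end. The arrangement of these products is the same in every frame. Interpolate linearly between the two faces. Each intermediate cross-section is a scaled copy of the arrangement, so the products sweep out disjoint channels inside the zone.

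In each channel with $b\le k$, draw the segment between the centers of the two rod ends. Its transverse displacement is at most $3P_{k+1}/2$, so its slope is at most $0.15$. Because slots $0$ and $Q-1$ hold no rods, convexity keeps it at transverse distance at least $3w_k/2$ from the channel's walls. Cover it by a chain of level-$k$ beads of width $w_k$ and lengths in $[w_k,2w_k)$, each centered on the segment up to rounding. The axis of each bead stays within $0.15w_k+1/2\le w_k/4$ of the segment. So the chain lies in its channel, and each of its contacts, including those with the two rods, has at least $(w_k/2)^{d-1}$ bonds.

The chains match the trees of generation $b$ in a module one-to-one with those of the enclosing module. There are thus exactly $M_b$ infinite clusters of generation $b$, and each meets every level-$b$ module. Give each weak bond the smallest magnitude $\epsilon_b$ among the clusters it touches, or $\epsilon$ if it touches none.

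Condition (i) holds with $\lambda_k=(w_k/2)^{d-1}$, which has the required size and growth. Condition (iii) holds because $D_v$ lies in the zone of a level-$k$ module. Condition (iv) holds because a level-$j$ chain has at least $5P_{j+1}/P_j\ge2^j$ beads.

For (ii), the beads of a level-$j$ cross have total surface at most $CP_jw_j^{d-2}$. Those of a level-$j$ chain have at most $CP_{j+1}w_j^{d-2}$, less than the previous bound summed over all cells of its module. A level-$k$ module contains at most $(L_k/P_j)^d$ cells of level $j$. The number $W$ of weak bonds touching $D_v$ therefore obeys
\begin{equation}
W\le C\sum_{j=b}^k\Big(\frac{L_k}{P_j}\Big)^dP_jw_j^{d-2}\le\frac{CL_k^d\delta_b^{d-2}}{P_b} ,
\end{equation}
and so
\begin{equation}
\frac{\epsilon_b^2W}{\lambda_k^2}\le C\,\frac{\epsilon_b^2P_b}{w_b^d}\,8^{dk}\Big(\frac{P_b}{P_k}\Big)^{d-2} .
\end{equation}
By Eq.~(\ref{widths}), the right side is at most $C4^{-db}\le8^{-b}$ when $k=b$. Since $d\ge3$, each increase of $k$ multiplies it by at most $8^d4^{1-k}\le1/8$. This proves (ii).

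We now show that, for almost every sample, the orientations are independent fair signs under $\kappa_J$. Flip all spins of one cluster, including its boundary spins, and all weak bonds with exactly one end in it. Given the geometry, this preserves the joint distribution of couplings and spins in every box, and hence in the limit. It reverses the orientation of that cluster only. So the orientations are uniformly distributed once the weak signs are averaged over.

To remove this average, consider the finitely many clusters of generation at most $b$. Let $Y_s$ be the $\kappa_J$-probability that their orientations form the pattern $s$. Let $Y_s^z$ be its conditional expectation given the geometry and the weak signs in $\B_R+z$. The error $\Delta_R=\E\sum_s(Y_s-Y_s^z)^2$ does not depend on $z$, since a translation only permutes the patterns. It tends to zero as $R\to\infty$, by martingale convergence. For distant $z$, the variables $Y_s^0$ and $Y_s^z$ are independent given the geometry. By the Cauchy-Schwarz inequality, the variances of the $Y_s$ given the geometry therefore have mean sum at most $2\sqrt{\Delta_R}$. They must vanish, so each $Y_s$ equals its average and the patterns are equally likely.

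Call a level-$b$ module {\it ordered} in the state $\alpha$ if $\alpha(S_x\ne\eta)\le1/50$ at every site $x$ in it that belongs to a cluster of generation $b$. By Eqs.~(\ref{order}) and (\ref{cover}), the origin fails to lie in an ordered level-$b$ module with probability at most
\begin{equation}
C2^{-b}+100L_b^d\exp(-2^b)\le C2^{-b} .
\label{fail}
\end{equation}
Apply Markov's inequality and the Borel-Cantelli lemma. For almost every sample and all large $b$, the origin lies in a level-$b$ module that is ordered with $\kappa_J$-probability at least $3/4$.

In any set of states of weight at least $1/2$, those in which this module is ordered have weight at least $1/4$. They therefore realize at least $2^{M_b}/4$ patterns of generation-$b$ orientations. States with different patterns have opposite magnetizations, each of size at least $0.96$, at some site of the module. For $L_b\le\ell<L_{b+1}$ the module lies in $\B_\ell$, so $\N(\ell)\ge2^{M_b}/4$. Since $b\le\sqrt{\log_2\ell}$ and $\ell<2^{2b+1}L_b$, Eq.~(\ref{count}) gives Eq.~(\ref{main}).

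Incongruence follows from the same estimate. By the ergodic theorem, the sites outside ordered level-$b$ modules have a density, whose mean is bounded by Eq.~(\ref{fail}). These means are summable, so the density tends to zero almost surely as $b\to\infty$. Two independent states have equal or opposite patterns in generation $b$ with probability $2^{1-M_b}$, so this happens for only finitely many $b$. For every other $b$, two clusters are parallel in one state and antiparallel in the other. Each level-$b$ module that is ordered in both states contains sites $x,y$ of these two clusters, and the values of $\langle S_xS_y\rangle$ differ by at least $2(1-4/50)>1$. The density covered by such modules tends to one, as required.

Finally, replace $J_{xy}$ by $\tau_xJ_{xy}\tau_y$, with independent fair signs $\tau_x$. This makes the distribution gauge invariant. It preserves the distribution of the boundary spins, so each state is simply transformed by $S_x\to\tau_xS_x$, which affects neither distinguishability nor incongruence. Every random choice in the construction can be read from independent variables attached to the sites. This completes the proof.

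What would measurements on such a system show? First, a snapshot of the spins reveals a great deal about the state. Choose one site from each generation-$b$ cluster in the module around the origin. Each of these $M_b$ spins agrees with its cluster's orientation with probability above $0.7$, and the orientations are independent. The mutual information under $\rho_J$ between the pure state and the spins in $\B_\ell$ is therefore at least $M_b/C$. For $a=1/2$ this is $\ell^{d-1-o(1)}$, which matches in exponent the surface bound of H\"oller and Read on this measure of complexity \cite{Read}.

Second, $\sigma$ cannot be inferred from averaged two-point correlations. For fractal clusters, the mean square of $\rho_J(S_xS_y)$ is predicted to decay as $|x-y|^{-\sigma}$ \cite{WF}. Here the finitely many clusters of generation $b_0$ have positive density. By Eq.~(\ref{order}), the mean square over pairs in $\B_\ell$ then stays bounded away from zero.

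Third, the couplings can be hard to tell from independent ones. By Eq.~(\ref{cover}), and because crosses fill at most a fraction $C2^{-b_0}$ of a level-$b_0$ module, at most a fraction $C2^{-b_0}$ of the bonds touch a cluster. The proof is unchanged if the others are drawn independently from any symmetric distribution. Taking $b_0$ large, {\it any} EA model in $d\ge3$ can thus be made to satisfy Eq.~(\ref{main}), with incongruent states, by altering an arbitrarily small fraction of its bonds in a translation-invariant way.

We have shown that bounded nearest-neighbor couplings with the lattice and gauge symmetries of the EA model allow the largest possible growth exponent for the number of states, already in three dimensions. Any argument for a single pair of states must therefore use more than these symmetries and mixing. The result concerns equilibrium in zero field and does not decide the EA model itself. The correlations among our couplings have infinite range, and for $a>0$ some couplings are arbitrarily weak. Can the correlations have finite range in three dimensions? Is $(d-1)^2/d$ the largest exponent, at the lowest temperatures, when the couplings between clusters have independent signs and a fixed strength? Which of these states are reached after a quench?

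\begin{thebibliography}{99}

\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).

\bibitem{droplet} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).

\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. {\bf 43}, 1754 (1979). For a review of the short-range case see C. M. Newman, N. Read, and D. L. Stein, arXiv:2204.10345.

\bibitem{ALMP} P. M. Aronow, P. Lopatto, E. Marinari, and G. Parisi, arXiv:2612.47098, which treats a Gaussian external field, and the zero-field work of Goel cited there.

\bibitem{NShd} C. M. Newman and D. L. Stein, Phys. Rev. Lett. {\bf 72}, 2286 (1994); {\it The minimal spanning forest is disconnected in high dimensions}, arXiv:2612.09960.

\bibitem{Placke} B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky, and V. Khemani, arXiv:2507.13342. Also related are fault-tolerant cellular automata that store a positive density of bits: P. G\'acs, J. Stat. Phys. {\bf 103}, 45 (2001). Their histories are Gibbs states of anisotropic, finely tuned models without quenched randomness.

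\bibitem{WF} O. L. White and D. S. Fisher, Phys. Rev. Lett. {\bf 96}, 137204 (2006); arXiv:cond-mat/0412335.

\bibitem{Mester} O. H\"aggstr\"om and P. Mester, Electron. Commun. Probab. {\bf 14}, 42 (2009); P. Mester, arXiv:2401.16357.

\bibitem{DZ} J. Ding and Z. Zhuang, {\it Long range order for random field Ising and Potts models}, arXiv:2110.04531. The joint flip of spins and disorder, and the concentration of the resulting free-energy change, are taken from this work.

\bibitem{FFS} J. Chalker, J. Phys. C {\bf 16}, 6615 (1983); D. S. Fisher, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys. {\bf 34}, 863 (1984).

\bibitem{meta} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990); C. M. Newman and D. L. Stein, Phys. Rev. E {\bf 55}, 5194 (1997).

\bibitem{Georgii} Every Gibbs state is a unique mixture of pure states, and tail events have probability $0$ or $1$ in a pure state. See H.-O. Georgii, {\it Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988), Chap.~7.

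\bibitem{upper} The magnetization map of a Gibbs state in $\B_\ell$ is an average of the maps produced by the at most $2^{C\ell^{d-1}}$ boundary conditions. By Hoeffding's inequality and a union bound over sites, some equally weighted average of $C\log\ell$ of these matches it to within $1/3$ everywhere in $\B_\ell$. Distinguishable states cannot share such an approximation.

\bibitem{FHinc} This makes precise the notion of states that differ in most regions, used in Ref.~\cite{WF} and due to D. S. Fisher and D. A. Huse, J. Phys. A {\bf 20}, L1005 (1987). The sites $x,y$ need not be neighbors.

\bibitem{ImryMa} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

\bibitem{McD} If $f$ is a function of independent variables and changing the $i$th changes $f$ by at most $c_i$, then $\Pr(|f-\E f|>t)\le2\exp(-2t^2/\sum_ic_i^2)$. C. McDiarmid, in {\it Surveys in Combinatorics, 1989} (Cambridge University Press, Cambridge, 1989), p.~148.

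\bibitem{Read} J. H\"oller and N. Read, arXiv:1909.03284, Appendix~A; N. Read, arXiv:2108.11849.

\end{thebibliography}
\end{document}
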